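\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}

\title{A short proof of large image for the Galois representations
of genus $2$ Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dieulefait showed that, under two conditions on the eigenvalues, the
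Galois representations of a genus $2$, level $1$ cuspidal eigenform
outside the Maass space have the largest possible image at almost every
prime. We give a short proof that needs neither condition and uses no
classification or structure theorem for finite linear groups. We
differentiate tame inertia, compute the resulting Lie algebra, and count
points.
\end{abstract}

\section{Introduction}

In this note we reprove the main theorem of Dieulefait's article
\cite{D1}. It concerns a cuspidal Hecke eigenform $f$ of even weight for
$\Symp(4,\Z)$ that is not a Maass spezialform, and says that the
four-dimensional $\lambda$-adic representation of $f$ has the largest
possible image for almost every $\lambda$. Theorem 4.2 of \cite{D1}
obtains this from Serre's conjecture, for $f$ ``untwisted'' and of
multiplicity one. Theorem 6.5 of \cite{D1} replaces Serre's conjecture by
a second condition on the eigenvalues. Both statements are contained in
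theorem \ref{main} below.

\medskip
\noindent The proof in \cite{D1} goes through Mitchell's ten families of
maximal subgroups of the finite symplectic group and excludes each of
them. The generalizations by Dieulefait--Zenteno \cite{DZ} and Weiss
\cite{Ws} also rest on this classification. Kumar, Kumari and Weiss
\cite{KKW} build on these works, and use inner twists and a theorem of
Pink to show that the untwistedness condition can be removed. Hui
\cite{H} reaches large residual image by another route, through algebraic
envelopes and automorphy theorems. So our contribution is the proof, not
the statement.

\medskip
\noindent Our argument treats all irreducible subgroups at once. Call a
matrix polynomial of bounded degree a \emph{curve} if its values on
$\F_\ell$ lie in the residual image $G$. The tangent vectors to curves
span a Lie algebra $L$. Tame inertia supplies curves, and differentiating
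them puts the diagonal matrix of Hodge--Tate weights into
$L\otimes\overline{\F}_\ell$. This one matrix separates all the root
spaces. It follows quickly that $L$ is as large as possible, and then a
count of points shows the same for $G$.

\medskip
\noindent The deep arithmetic inputs are those of theorem 4.2 of
\cite{D1}: the existence and purity of the representations,
Fontaine--Laffaille theory, and the case of level $1$ and weight $2$ of
Serre's conjecture, which has since been proved \cite{D2,KW}. We use that
case once, at the point where \cite{D1} assumes it. The
pseudo-representations of \cite{D1} are not needed.

\medskip
\noindent Several ideas are borrowed. Section 4.1 condenses sections
4.1--4.3 of \cite{D1}, and Minkowski's theorem plays a similar role in
section 4.4 of that paper. Viewing tame inertia as an algebraic torus of
bounded degree is due to Serre \cite{S2}, as is the lifting lemma, and
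our diagonal matrix is a mod $\ell$ analogue of Sen's operator
\cite{Sen}. Bounding an index by multiplying one-parameter subgroups is
an argument of Nori \cite{N} and Gabber \cite[12.4]{K}; see the account
in \cite[section 2]{B}, where Jordan's theorem supplies unipotent
subgroups to start from. Allowing arbitrary curves makes Jordan's theorem
unnecessary, and we do the count by Dvir's polynomial method \cite{Dv}.

\section{The setup}

Fix a cuspidal Hecke eigenform $f$ of even weight $k$ for $\Symp(4,\Z)$
that is not a Maass spezialform. Necessarily $k\ge 10$; we only use
$k\ge4$. Let $E$ be the number field generated by its eigenvalues $a_n$.
Put
\[
w=2k-3,\qquad (h_1,h_2,h_3,h_4)=(0,\;k-2,\;k-1,\;2k-3),
\]
\[
P_p(x)=x^4-a_px^3+(a_p^2-a_{p^2}-p^{2k-4})x^2-a_pp^wx+p^{2w}.
\]
The $P_p$ give the Euler factors of $\zeta(2s-2k+4)\sum a_nn^{-s}$, so
their coefficients generate $E$.

For a prime $\lambda\mid\ell$ of $E$, let $\cO$ be the ring of integers
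of $E_\lambda$, let $\F$ be its residue field, and put $r=[\F:\F_\ell]$.
We write $\varepsilon$ for the $\ell$-adic cyclotomic character, of
Hodge--Tate weight $1$, and $\chi$ for its reduction. The multiplier of a
symplectic similitude is denoted by $\nu$.

The representations we study come from the work of Taylor, Laumon and
Weissauer \cite{T,La,W1,W2}. The following properties are collected, with
further references, in \cite[section 3.1]{Ws}.

\begin{teo}\label{exist}
For every $\lambda$ there is a continuous semisimple representation
$\rho_\lambda:G_\Q\to\GSp(4,\overline{E}_\lambda)$ with multiplier
$\varepsilon^w$ such that:
\begin{itemize}
\item[(a)] it is unramified outside $\ell$, and $\rho_\lambda(\Frob p)$
has characteristic polynomial $P_p$ for $p\ne\ell$;
\item[(b)] it is crystalline at $\ell$, with Hodge--Tate weights
$h_1,\dots,h_4$.
\end{itemize}
Moreover, the complex roots of $P_p$ have absolute value $p^{w/2}$.
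\end{teo}

In \cite{D1}, multiplicity one is assumed in order to know that
$\rho_\lambda$ is symplectic. By \cite{W2} this is no longer necessary.

The group to be identified with the image is
\[
A^k_\lambda=\{g\in\GSp(4,\cO):\det g\in(\Q_\ell^*)^{4k-6}\}.
\]
Since $\det=\nu^2$ and $w$ is odd, we can rewrite it as
\begin{equation}\label{A}
A^k_\lambda=\{g\in\GSp(4,\cO):\nu(g)\in(\Z_\ell^*)^w\}.
\end{equation}

\section{The tools}

\subsection{Inertia at $\ell$}

Put $\Omega=\overline{\F}_\ell$ and $K=\F_{\ell^{12}}\subset\Omega$. Let
$I$ be an inertia group at $\ell$ and $\psi:I\to K^*$ a fundamental
character of level $12$. It is surjective, and
$\chi|_I=\psi^{1+\ell+\dots+\ell^{11}}$. Let $\overline V$ be the
reduction of a stable lattice in $\rho_\lambda$, with scalars extended to
$\Omega$.

\begin{prop}[Fontaine--Laffaille]\label{FL}
Suppose $\ell>w+1$.
\begin{itemize}
\item[(a)] The semisimplification of $\overline V|_I$ is
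$\psi^{n_1}\oplus\dots\oplus\psi^{n_4}$, where
\[
n_i=\sum_{j=0}^{11}e_{ij}\ell^j,\qquad 0\le e_{ij}\le w,\qquad
e_{i0}=h_i .
\]
Raising to the $\ell$-th power permutes these four characters.
\item[(b)] If $W$ is a two-dimensional subquotient of $\overline V$ with
inertia characters $\psi^{n_2},\psi^{n_3}$, then $W\otimes\chi^{2-k}$ is
finite flat at $\ell$.
\end{itemize}
\end{prop}

This is the usual statement \cite[theorem 5.3 and section 9]{FL}, written
at a common level; compare \cite[section 4]{DV}. Indeed, a constituent of
dimension $m$ for the decomposition group contributes the $m$ conjugates
of $\psi_m^{c_0+c_1\ell+\dots+c_{m-1}\ell^{m-1}}$, with $\psi_m$
fundamental of level $m$. The digits $c_j$ are the filtration jumps of
its Fontaine--Laffaille module, and over all constituents they run once
through the $h_i$. As $m$ divides $12$, passing to $\psi$ repeats the
string of digits periodically, and conjugation rotates it. This gives
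(a). In (b), the module of $W$ has jumps $k-2,k-1$. The twist therefore
has jumps $0,1$, and such modules come from finite flat group schemes.

\subsection{Level $1$ and weight $2$}

\begin{teo}[Khare--Wintenberger \cite{KW}, Dieulefait \cite{D2}]
\label{weight2}
For $\ell>3$ there is no continuous irreducible representation
$G_\Q\to\GL(2,\Omega)$ with determinant $\chi$ that is unramified outside
$\ell$ and finite flat at $\ell$.
\end{teo}

Such a representation would be odd, of Serre level $1$ and weight $2$
\cite[section 2.8]{S1}, which is the form in which the references state
the theorem.

\subsection{Curves in a finite symplectic group}

Let $V=\F^4$ carry a nondegenerate alternating form $\langle\,,\rangle$,
and let $X^*$ denote the adjoint of $X\in\End_\F(V)$. Thus
$g^*=\nu(g)g^{-1}$ for a similitude $g$. Fix an integer $D\ge1$, assume
$\ell>2D$, and put
\begin{align*}
\Gamma&=\{g\in\GSp(V):\nu(g)\in\F_\ell^*\},\\
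\fg&=\{X\in\End_\F(V):X+X^*\in\F_\ell\}=\fsp(V)\oplus\F_\ell .
\end{align*}
The dimension of $\fg$ over $\F_\ell$ is $d=10r+1$.

Let $G$ be a subgroup of $\Gamma$. A \emph{curve} in $G$ is a polynomial
$\gamma\in\End_\F(V)[x]$ of degree at most $D$ such that $\gamma(0)=1$
and $\gamma(a)\in G$ for all $a\in\F_\ell$. Let $L$ be the $\F_\ell$-span
of the tangent vectors $\gamma'(0)$ of all curves in $G$.

We use \emph{interpolation} in the following form. Suppose a polynomial
of degree less than $\ell$ has coefficients in an $\F_\ell$-vector space,
and its values on $\F_\ell$ lie in a subspace. Then its coefficients lie
in that subspace.

\begin{lema}\label{lie}
$L$ is a Lie subalgebra of $\fg$, normalized by $G$.
\end{lema}

\begin{proof}
A $G$-conjugate of a curve is a curve, so $G$ normalizes $L$. Let
$\gamma$ be a curve with tangent $X$, and let $Y\in L$. The polynomials
$\gamma\gamma^*$ and $\gamma Y\gamma^*$ have degree at most $2D$, and
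take values in $\F_\ell$ and in $L$ respectively. By interpolation their
linear coefficients satisfy $c:=X+X^*\in\F_\ell$ and
$XY+YX^*=[X,Y]+cY\in L$.
\end{proof}

\begin{lema}\label{count}
If $L=\fg$ and $\ell>(dD)^d$, then $G$ contains $\Symp(V)$.
\end{lema}

\begin{proof}
Choose curves $\gamma_1,\dots,\gamma_d$ whose tangents form a basis of
$\fg$. Choose an $\F_\ell$-linear map $\pi:\End_\F(V)\to\F_\ell^d$ taking
these tangents to the standard basis. The polynomial map
\[
\Phi(x_1,\dots,x_d)=\pi\bigl(\gamma_1(x_1)\cdots\gamma_d(x_d)-1\bigr)
\]
has degree at most $D$ in each variable, and equals $(x_1,\dots,x_d)$
plus terms of higher total degree.

Put $m=\lceil \ell/(dD)\rceil$ and suppose $|G|<m^d$. By linear algebra,
some nonzero $Q\in\F_\ell[y_1,\dots,y_d]$ of degree less than $m$ in each
variable vanishes at $\pi(g-1)$ for all $g\in G$. Then $Q\circ\Phi$
vanishes on $\F_\ell^d$ and has degree at most $d(m-1)D<\ell$ in each
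variable, so it is the zero polynomial. But its lowest homogeneous part
is that of $Q$, a contradiction. Hence $|G|\ge(\ell/(dD))^d$.

With $q=\ell^r$ we have $|\Gamma|=(\ell-1)q^4(q^2-1)(q^4-1)<\ell^d$, so
$[\Gamma:G]<(dD)^d<\ell$. An element of order $\ell$ therefore acts
trivially on $\Gamma/G$, and so lies in $G$. Transvections have order
$\ell$ and generate $\Symp(V)$.
\end{proof}

\subsection{Lifting}

\begin{lema}[Serre]\label{lift}
Let $\ell\ge5$ be unramified in $E$. A closed subgroup of $\GSp(4,\cO)$
whose reduction contains $\Symp(4,\F)$ contains $\Symp(4,\cO)$.
\end{lema}

\begin{proof}
Let $C$ be the intersection of the subgroup with $\Symp(4,\cO)$. It
contains the commutators of the subgroup, so it maps onto the perfect
group $\Symp(4,\F)$. Lift a transvection $1+N$ to $1+X\in C$. Since
$X^2\equiv0\pmod\ell$ and $\ell\ge5$, the binomial theorem and induction
give
\[
(1+X)^{\ell^n}\equiv1+\ell^nX\pmod{\ell^{n+1}}\qquad(n\ge1).
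\]
These $N$ generate $\fsp(4,\F)$ additively. So the image of $C$ modulo
$\ell^{n+1}$ contains the kernel of
$\Symp(4,\cO/\ell^{n+1})\to\Symp(4,\cO/\ell^n)$. By induction $C$ maps
onto every $\Symp(4,\cO/\ell^n)$, and $C$ is closed.
\end{proof}

\section{Study of the images}

From now on $\ell$ is larger than a constant depending only on $f$. We
take $D=12w$, and assume in particular that $\ell>2D$.

\subsection{Irreducibility}

Suppose that $\overline V$ is reducible. Let $W$ be any constituent of
dimension $m\le2$, with inertia characters $\psi^{n_i}$, $i\in J$. The
character $\det W$ is unramified outside $\ell$ and has order prime to
$\ell$, so it is $\chi^s$ with $0\le s\le\ell-2$. Restricting to $I$
gives
\[
s(1+\ell+\dots+\ell^{11})\equiv\sum_{i\in J}n_i\pmod{\ell^{12}-1}.
\]
On both sides all digits in base $\ell$ are at most $\ell-2$, with no
carries. Comparing the units digits gives $s=\sum_{i\in J}h_i$.

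Evaluating $\det W$ at $\Frob 2$, we find that $2^s$ is congruent, modulo
a prime above $\lambda$, to a product of $m$ roots of $P_2$. The
difference of these two algebraic numbers belongs to a finite set
independent of $\lambda$, so for large $\ell$ it is zero. Taking absolute
values gives $2s=mw$. As $w$ is odd, this forces $m=2$ and $s=w$, so $J$
is $\{1,4\}$ or $\{2,3\}$.

Thus $\overline V$ has two constituents of dimension $2$, and one of
them, $W$, has $J=\{2,3\}$. The twist $W\otimes\chi^{2-k}$ has
determinant $\chi$ and is finite flat at $\ell$ by proposition
\ref{FL}(b). This contradicts theorem \ref{weight2}. We conclude that
$\overline V$ is irreducible.

\medskip
\noindent The traces of $\rho_\lambda$ lie in $\cO$ by Chebotarev's
theorem. A residually absolutely irreducible representation with traces
in $\cO$ can be realized over $\cO$ \cite[th\'eor\`eme 2]{C}. The
alternating forms preserved with multiplier $\varepsilon^w$ are then the
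solutions of linear equations over $E_\lambda$, so there is a nonzero one
over $E_\lambda$. Scale it to be integral and nonzero modulo $\lambda$.
The radical of its reduction is Galois stable, hence zero. So we may
assume that $\rho_\lambda$ has values in $\GSp(4,\cO)$.

Let $G\subset\Gamma$ be the residual image, acting on $V=\F^4$, and let
$L$ be its Lie algebra as in section 3.3. Finitely many coefficients of
the $P_p$ generate $E$, and they generate the ring $\cO_E[1/M]$ over
$\Z[1/M]$ for a suitable integer $M$. Hence, for large $\ell$,
\begin{equation}\label{gen}
\text{the coefficients of the characteristic polynomials of $G$
generate $\F$.}
\end{equation}

\subsection{The curves coming from inertia}

Extend scalars from $\F_\ell$ to $\Omega$, and write $V_\Omega$,
$L_\Omega$, $\fg_\Omega$ for the results. Then $V_\Omega$ is free of rank
$4$ over
\[
R=\F\otimes_{\F_\ell}\Omega\cong\Omega^r .
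\]
Its $r$ factors correspond to the embeddings $\F\to\Omega$, and $G$ acts
irreducibly on each of them.

Choose $\sigma\in I$ such that $\xi=\psi(\sigma)$ generates $K^*$. After
replacing $\sigma$ by $\sigma^{\ell^a}$ for a suitable $a$, its image
$t\in G$ has order prime to $\ell$, so it is semisimple. By proposition
\ref{FL}(a), its eigenvalues on every factor of $V_\Omega$ are the
$\xi^{n_i}$. So there is an $R$-basis $v_1,\dots,v_4$ in which
\[
t=\diag(\xi^{n_1},\dots,\xi^{n_4}).
\]
All matrices below are written in this basis. The powers of $t$ are the
matrices $\diag(z^{n_i})$ with $z\in K^*$.

For $\theta\in K\smallsetminus\F_\ell$ put
\[
\gamma_\theta(x)=
\diag\Bigl(\,\prod_{j=0}^{11}(1+\theta^{\ell^j}x)^{e_{ij}}
\Bigr)_{1\le i\le4}.
\]
This has degree at most $D$. For $a\in\F_\ell$ we have
$1+\theta a\in K^*$, and
\[
\gamma_\theta(a)=\diag\bigl((1+\theta a)^{n_i}\bigr)\in G.
\]
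By interpolation the coefficients of $\gamma_\theta$ lie in $\End_\F(V)$,
so $\gamma_\theta$ is a curve. Its tangent is
$\sum_j\theta^{\ell^j}\diag(e_{1j},\dots,e_{4j})$. The vectors
$(\theta^{\ell^j})_j$ span $\Omega^{12}$, because a nonzero polynomial
$\sum_{j=0}^{11}c_jT^{\ell^j}$ has fewer than $\ell^{12}-\ell$ roots. We
can therefore isolate the term $j=0$:
\begin{equation}\label{H}
H:=\diag(h_1,h_2,h_3,h_4)\in L_\Omega .
\end{equation}

Let $\mathcal A$ be the associative $\Omega$-algebra generated by $1$ and
$L_\Omega$. We claim that
\begin{equation}\label{alg}
G\subset\mathcal A .
\end{equation}
The $h_i$ are distinct modulo $\ell$, so $t$ is a polynomial in $H$ over
$\Omega$. Since $G$ normalizes $L$, all conjugates of $t$ lie in
$\mathcal A$. If $u\in G$ is unipotent, then $\exp(x\log u)$ is a curve
of degree at most $3$, with values $u^a$. So $\log u\in L$ and
$u\in\mathcal A$.

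These elements generate $G$. Indeed, $\ker\psi$ acts unipotently, so the
image of $I$ is generated by $t$ and unipotent elements. Its conjugates
generate $G$, because $\rho_\lambda$ is unramified outside $\ell$ and
$\Q$ has no nontrivial extension unramified at all finite primes
(Minkowski). This proves \eqref{alg}.

\subsection{The Lie algebra}

We now deduce from \eqref{gen}, \eqref{H} and \eqref{alg} that $L=\fg$.

\medskip
\noindent\emph{Root spaces.} Write $i'=5-i$. By lemma \ref{lie}, $H+H^*$
is a scalar, and taking traces shows that it is $w$. Therefore
$\langle v_i,v_j\rangle=0$ unless $j=i'$, and $\langle v_i,v_{i'}\rangle$
is a unit of $R$. So $\fg_\Omega=\fsp(V_\Omega)\oplus\Omega$ has the
usual decomposition into its diagonal part and eight root spaces. For
$i\ne j$, the root space $\fg_{ij}=\fg_{j'i'}$ consists of the elements
of $\fsp(V_\Omega)$ supported at the positions $(i,j)$ and $(j',i')$. The
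map $X\mapsto X_{ij}$ identifies it with $R$.

The operator $\ad H$ kills the diagonal part and acts on $\fg_{ij}$ by
$h_i-h_j$. Its eigenvalues on the nine summands are thus
\[
0,\quad\pm1,\quad\pm(k-2),\quad\pm(k-1),\quad\pm(2k-3).
\]
They are distinct modulo $\ell$, since $k\ge4$ and $\ell>2w$. As
$L_\Omega$ is stable under $\ad H$, it is the direct sum of its
intersections with the nine summands.

For $i\ne j$ put $L_{ij}=\{X_{ij}:X\in L_\Omega\}$. This is an
$\Omega$-subspace of $R$, and each of its elements is the $(i,j)$ entry
of an element of $L_\Omega\cap\fg_{ij}$. We have
\begin{equation}\label{mult}
L_{ij}L_{jm}\subset L_{im}\qquad\text{for distinct } i,j,m .
\end{equation}
To see this, take $X\in\fg_{ij}$ and $Y\in\fg_{jm}$, so that
$(XY)_{im}=X_{ij}Y_{jm}$. If $m\ne i'$, row $i$ of $Y$ is zero and
$(YX)_{im}=0$. If $m=i'$, the identity
$\langle YXv_m,v_m\rangle=-\langle XYv_m,v_m\rangle$ gives
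$(YX)_{im}=-(XY)_{im}$. So $[X,Y]_{im}$ is $X_{ij}Y_{jm}$ or twice this,
which proves \eqref{mult}.

\medskip
\noindent\emph{Each $L_{jm}$ contains a unit.} Fix $m$ and one of the $r$
projections $\phi:R\to\Omega$. In the corresponding factor of $V_\Omega$,
consider the span of $v_m$ and of those $v_j$, $j\ne m$, for which
$\phi(L_{jm})\ne0$. It is stable under $L_\Omega$ by \eqref{mult}, hence
under $G$ by \eqref{alg}. By irreducibility it is the whole factor. So
$\phi(L_{jm})\ne0$ for all $j\ne m$ and all $\phi$. A vector space over
the infinite field $\Omega$ is not a finite union of proper subspaces, so
$L_{jm}$ contains a unit of $R$.

\medskip
\noindent\emph{The $L_{ij}$ are all the same ring.} Multiplying by units
in \eqref{mult} gives $\dim L_{ij}\le\dim L_{im}$ and
$\dim L_{jm}\le\dim L_{im}$ for all distinct $i,j,m$. By symmetry, all
the $L_{ij}$ have the same dimension. Rescale $v_2,v_3,v_4$ by units so
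that $L_{12},L_{13},L_{14}$ contain $1$; everything above remains valid.
For distinct $j,m\in\{2,3,4\}$, \eqref{mult} now gives
\[
L_{j1}\subset L_{jm}\subset L_{1m},
\]
and these are equalities by dimension. Hence every $L_{ij}$ contains $1$.
By \eqref{mult} again, two of these spaces in the same row or column
coincide. So they are all equal to one space $S$, and \eqref{mult} says
that $S$ is an $\Omega$-subalgebra of $R$.

\medskip
\noindent\emph{This ring is $R$.} Let $\diag(z_1,\dots,z_4)\in L_\Omega$.
Bracketing it with the element of $L_\Omega\cap\fg_{ii'}$ with entry $1$
gives $z_i-z_{i'}\in S$. Also $z_i+z_{i'}\in\Omega$, by the definition of
$\fg$. Hence $z_i\in S$. All matrices of $L_\Omega$ thus have entries in
$S$, and by \eqref{alg} so do all matrices of $G$. By \eqref{gen}, $S$
contains $\F\otimes1$, so $S=R$.

\medskip
\noindent Therefore $L_\Omega$ contains all eight root spaces, and these
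generate the Lie algebra $\fsp(V_\Omega)$. It also contains $H$, which is
not in $\fsp(V_\Omega)$ because $w\ne0$ in $\Omega$. We conclude that
$L_\Omega=\fg_\Omega$, and so $L=\fg$.

\subsection{Conclusion}

Since $d\le10[E:\Q]+1$, almost every $\ell$ exceeds $(dD)^d$ and is
unramified in $E$. Lemma \ref{count} then gives $G\supset\Symp(4,\F)$,
and lemma \ref{lift} gives $\rho_\lambda(G_\Q)\supset\Symp(4,\cO)$. The
multiplier $\varepsilon^w$ has image $(\Z_\ell^*)^w$. In view of
\eqref{A}, we have proved:

\begin{teo}\label{main}
Let $f$ be a cuspidal Hecke eigenform of even weight $k$ for
$\Symp(4,\Z)$ that is not a Maass spezialform. For all but finitely many
primes $\lambda$ of $E$, the image of $\rho_\lambda$ is, in a suitable
basis, equal to $A^k_\lambda$.
\end{teo}

\noindent{\bf Remark:} Theorem 4.2 of \cite{D1} has a second assertion,
made without Serre's conjecture. It concerns primes $\lambda$ modulo
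which $d_p$ is not a square, where $p$ is fixed and $d_p\in E$ is defined
by
\[
P_p(x)=\prod_\pm\bigl(x^2-(a_p/2\pm\sqrt{d_p})x+p^w\bigr).
\]
At those primes our proof does not need theorem \ref{weight2} either.
Suppose $\overline V$ is reducible and $\ell$ is large. By section 4.1 it
has two constituents of dimension $2$ and determinant $\chi^w$. The group
$\Gal(\Omega/\F)$ permutes them, by Brauer--Nesbitt. It cannot exchange
them, since their sets of inertia characters are disjoint and each is
stable under $\ell$-th powers. So their traces $\alpha,\beta$ at
$\Frob p$ lie in $\F$, and $d_p\equiv((\alpha-\beta)/2)^2$ is a square
modulo $\lambda$. At the remaining primes, and hence for theorem 6.5 of
\cite{D1}, we do rely on theorem \ref{weight2}.

\medskip
\noindent{\bf Remark:} The proof is effective, but the bound $(dD)^d$ is
large. It does not recover the short lists of exceptional primes computed
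for two particular forms in section 5 of \cite{D1}. For that purpose the
classification remains the better tool.

\end{document}
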